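\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\bid}{{\mathbf{id}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bQ}{{\mathbf{QLBA}}}
\newcommand{\bL}{{\mathbf{LBA}}}
\newcommand{\QLBA}{{\on{QLBA}}}
\newcommand{\LBA}{{\on{LBA}}}
\newcommand{\LA}{{\on{LA}}}
\newcommand{\LCA}{{\on{LCA}}}
\newcommand{\id}{{\on{id}}}
\newcommand{\Alt}{{\on{Alt}}}
\newcommand{\ad}{{\on{ad}}}
\newcommand{\Fil}{{\on{Fil}}}
\newcommand{\dCE}{d_{\on{CE}}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[Quantization of quasi-Lie bialgebras]
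{Quantization of quasi-Lie bialgebras through a universal Whitehead lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez and Halbout which identifies
the classes of quantization functors of quasi-Lie bialgebras with those of Lie
bialgebras. It rests on the vanishing of the Hochschild cohomology of a
quantized algebra, with coefficients in the universal formulas which involve
the trivector $\vp$. This allows one to lift first the product, then the
coproduct. The associator is the unique element conjugating the two iterated
coproducts, and the pentagon identity follows from uniqueness, so no
deformation theory of quasi-bialgebras is needed. The vanishing theorem comes
from a homotopy on a free associative algebra, which erases one letter of a word.
\end{abstract}

\maketitle

Throughout, we work over a field $\kk$ of characteristic zero.

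\section{Introduction and main results}

A quasi-Lie bialgebra is a Lie algebra with a cocycle $\delta$, whose failure
to satisfy the co-Jacobi identity is measured by a trivector $\vp$. Drinfeld
introduced these objects as the classical limits of quasi-Hopf deformations of
enveloping algebras (\cite{Dr:QH}), and asked whether they can be quantized
(\cite{Dr:unsolved}, Section 5). A quantization functor is a solution of this
problem by universal formulas, that is, a quasi-bialgebra structure with the
right classical limit on the symmetric algebra $S$, in the completed prop $\bQ$
of quasi-Lie bialgebras. The purpose of this paper is to give a short proof of
the main result of \cite{EH} (Theorem \ref{thm:main} below):

\begin{thm}[Enriquez--Halbout] \label{thm:main0}
Setting $\vp=0$ induces a bijection from the set of quantization functors of
quasi-Lie bialgebras, up to equivalence and twist equivalence, to the set of
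quantization functors of Lie bialgebras, up to equivalence.
\end{thm}

The second set is nonempty by \cite{Dr:Gal,EK}, so this answers Drinfeld's
question.

The proof in \cite{EH} uses the obstruction theories of bialgebras and of
quasi-bialgebras (\cite{SS}) to reduce the theorem to a comparison of two
deformation complexes. This comparison is obtained from a structure theorem for
the prop $\QLBA$ and a long sequence of reductions between auxiliary complexes.
Later, Sak\'alo\v s and \v Severa (\cite{SaSe}) proved the existence of
quantizations directly, starting from a Drinfeld associator rather than from an
arbitrary quantization functor. The deformation complexes of the two properads
have also been computed in terms of oriented graph complexes (\cite{MW,Fr}),
using minimal resolutions (see \cite{Gr} for the quasi-Lie case). These
computations concern the classical side of the problem.

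Our proof uses only the deformation theory of associative algebras and their
morphisms. Let $\bI\subset\bQ$ be the ideal generated by $\vp$. A quantization
functor of Lie bialgebras is a bialgebra structure on $S$ modulo $\bI$, and it
makes each $S^{\otimes n}$ into an $S$-bimodule. We will show
(Theorem \ref{thm:Hoch}):

\begin{thm} \label{thm:Hoch0}
For $k,n\geq 1$, the Hochschild complex
$(\bI^k/\bI^{k+1})(S^{\otimes\bullet},S^{\otimes n})$ is acyclic in all degrees,
including degree $0$.
\end{thm}

Theorem \ref{thm:main0} follows quickly. The product lifts to $\bQ$ because
$H^3=0$, uniquely up to equivalence because $H^2=0$. The coproduct lifts as an
algebra morphism because $H^2=0$, uniquely up to twist because $H^1=0$. The two
iterated coproducts are conjugate by some $\Phi$ because $H^1=0$. Finally, $\Phi$
is unique and satisfies the pentagon identity because $H^0=0$. This is the
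pattern of the classical rigidity arguments based on Whitehead's lemmas
(\cite{Ge}, \cite{Dr:QH}, and \cite{Ka}, Chapter XVIII), with the presence of
$\vp$ in a formula playing the role of semisimplicity.

Theorem \ref{thm:Hoch0} reduces to its analogue for Lie algebra cohomology
(Theorem \ref{thm:CE}), which is the technical core of \cite{EH} and which we
prove again. We keep two ideas from that paper. The first is the normal form
for $\on{gr}\QLBA$, obtained by twisting a free Lie bialgebra; Section
\ref{sec:structure} is a condensed version of their argument. The second is to
filter by the number of inputs to which a cobracket is applied. We then replace
all the inputs by one odd Maurer--Cartan element, as in the twisting of operads
and properads (\cite{Wi,Me}). The differential becomes a derivation, its leading
term can be read on the generators, and a single explicit homotopy
(Lemma \ref{lemma:erase}) replaces the remaining reductions of \cite{EH}.

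No result of \cite{EH} is assumed. Apart from Drinfeld's twisting formulas, we
use only the PBW theorem, the homology of free Lie algebras, and the standard
properties of the antisymmetrization of Hochschild cochains. They are recalled
where they are needed.

\section{Quantization of (quasi)Lie bialgebras}

In this section, we fix the definitions, which are those of \cite{EH}. We then
state the vanishing theorems and derive the main theorem from them.

\subsection{Props}

A prop $P$ is a $\kk$-linear symmetric monoidal category whose objects are the
powers $T_p=\bid^{\otimes p}$ of an object $\bid$; we set $\one=T_0$. If $P$ is
given by generators and relations, its morphisms are linear combinations of
graphs without oriented cycles, whose vertices are generators. The actions of
the symmetric groups $\SG_p$ define morphism spaces between Schur functors, such
as $S^p$ and $\wedge^p$. We view morphisms from or to $\wedge^p$ as antisymmetric
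morphisms from or to $T_p$. For infinite sums $X=\oplus_i X_i$, $Y=\oplus_j Y_j$
of homogeneous Schur functors, such as $S=\oplus_p S^p$, we set
$P(X,Y)=\prod_i\oplus_j P(X_i,Y_j)$.

We write morphisms using variables: $x,y,x_i$ stand for inputs in $\bid$, and
$u,v,w,u_i$ for inputs in $S$. We set
$\Alt_p=\sum_{\sigma\in\SG_p}\on{sgn}(\sigma)\sigma$. A bracket on $\bid$ defines
an adjoint action on each Schur functor, which we denote by a dot. A morphism
$\delta:\bid\to\wedge^2$ defines morphisms
$$
\partial=\tfrac12\Alt_{p+1}\circ(\delta\otimes\id^{\otimes p-1}):
\wedge^p\to\wedge^{p+1}\qquad(p\geq2).
$$

The prop $\QLBA$ is generated by $\mu=[-,-]:\wedge^2\to\bid$,
$\delta:\bid\to\wedge^2$ and $\vp:\one\to\wedge^3$, subject to the Jacobi
identity and to
\begin{equation}\label{rel}
\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x),\qquad
\partial\delta(x)=x\cdot\vp,\qquad \partial\vp=0.
\end{equation}
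Let $I^k$ be the span of the graphs with at least $k$ vertices $\vp$. Then
$\QLBA/I^1$ is the prop $\LBA$ of Lie bialgebras. We set $G^k=I^k/I^{k+1}$, and
denote by $G=\oplus_{k\geq0}G^k$ the associated graded prop.

These props are graded by the number of vertices, which we call the
\emph{degree}. We set $\bQ(X,Y)=\prod_{i,j,e}\QLBA(X_i,Y_j)[e]$, where $[e]$
denotes the part of degree $e$, and define $\bL$ and $\bI^k$ in the same way,
with $\bI=\bI^1$. Compositions make sense, since only the terms with
$|i-j|\leq 3e$ occur. We write $O(e)$ for terms of degree $\geq e$. As the
elements of $\bI^k$ are $O(k)$, successive approximations modulo the $\bI^k$
converge. Images and preimages under $\bQ\to\bL$ are called \emph{reductions}
and \emph{lifts}. Every generator has an output, and $\mu,\delta$ have inputs,
so
\begin{equation}\label{trivial}
\bI(X,\one)=0,\qquad \bL(\one,S^{\otimes n})=\kk.
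\end{equation}

\subsection{Quantization functors}

A \emph{quantized symmetric quasi-bialgebra} (QSQB) is a quasi-bialgebra
structure on $S$ in $\bQ$, whose part of degree $0$ is the standard bialgebra
structure of $S$. It consists of an associative product $m(u,v)=uv$ with a unit
$1$, algebra morphisms $\Delta:S\to S^{\otimes2}$ and $\eps:S\to\one$, and
$\Phi:\one\to S^{\otimes3}$, such that
\begin{gather}
(\id\otimes\Delta)\Delta(u)=\Phi\,(\Delta\otimes\id)\Delta(u)\,\Phi^{-1},
\label{qcoass}\\
(\id^{\otimes2}\otimes\Delta)(\Phi)\,(\Delta\otimes\id^{\otimes2})(\Phi)
=(1\otimes\Phi)\,(\id\otimes\Delta\otimes\id)(\Phi)\,(\Phi\otimes1),
\label{pentagon}\\
(\eps\otimes\id)\Delta=(\id\otimes\eps)\Delta=\id,\qquad
(\id\otimes\eps\otimes\id)(\Phi)=1. \label{counit}
\end{gather}
It is a \emph{quantization functor of quasi-Lie bialgebras} if
\begin{equation}\label{limit}
\begin{gathered}
xy-yx=[x,y]+O(2),\qquad (\Delta-\Delta^{\on{op}})(x)=\delta(x)+O(2),\\
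\Alt_3(\Phi)=\vp+O(2).
\end{gathered}
\end{equation}
A \emph{quantization functor of Lie bialgebras} is a bialgebra structure on $S$
in $\bL$, standard in degree $0$, which satisfies the first two conditions of
(\ref{limit}).

In both cases, an \emph{equivalence} is the transport of the structure by an
automorphism $\id+O(1)$ of $S$. A \emph{twist} is a morphism
$F=1+O(1):\one\to S^{\otimes2}$ with
$(\eps\otimes\id)(F)=(\id\otimes\eps)(F)=1$. It changes a QSQB into a
\emph{twist equivalent} one, by replacing $\Delta$ and $\Phi$ with
$$
F\Delta F^{-1}\quad\text{and}\quad
(1\otimes F)\,(\id\otimes\Delta)(F)\,\Phi\,(\Delta\otimes\id)(F)^{-1}\,
(F\otimes1)^{-1}.
$$
By (\ref{trivial}), the reductions of $\Phi$ and $F$ are equal to $1$. The map in
the following statement is therefore well defined.

\begin{thm}\label{thm:main}
Reduction induces a bijection from the set of quantization functors of quasi-Lie
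bialgebras, up to equivalence and twist equivalence, to the set of quantization
functors of Lie bialgebras, up to equivalence.
\end{thm}

We will use the following observation twice. Let $m$ be an associative product,
standard in degree $0$, which satisfies the first condition of (\ref{limit}). The
commutator of $S^{\otimes n}$ is $O(1)$, and its part of degree $1$ is a
biderivation for the standard product, determined by $\mu$. Hence, if
$f:S\to S^{\otimes n}$ is the standard iterated coproduct in degree $0$, then
\begin{equation}\label{commutator}
f(x)\,U-U f(x)=x\cdot U+O(2)
\end{equation}
as morphisms $\bid\otimes S^{\otimes n}\to S^{\otimes n}$, where $U$ stands for
the input in $S^{\otimes n}$.

\subsection{Cochain complexes}\label{sect:complexes}

For a Schur functor $Y$, the spaces $G^k(\wedge^p,Y)$, $p\geq0$, form a complex
for the Chevalley--Eilenberg differential
\begin{align*}
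(\dCE c)(x_0,\dots,x_p)={}&\sum_i(-1)^i\,x_i\cdot c(\dots,\hat x_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}c([x_i,x_j],\dots,\hat x_i,\dots,\hat x_j,\dots).
\end{align*}

\begin{thm}\label{thm:CE}
For $k\geq1$ and any homogeneous Schur functor $Y$, the complex
$(G^k(\wedge^\bullet,Y),\dCE)$ is acyclic.
\end{thm}

Let now $(\bar m,\bar\Delta)$ be a quantization functor of Lie bialgebras, and
let $\bar\Delta^{(n)}:S\to S^{\otimes n}$ be its iterated coproduct, with
$\bar\Delta^{(1)}=\id$. The spaces
$C^p_{k,n}=(\bI^k/\bI^{k+1})(S^{\otimes p},S^{\otimes n})$, $p\geq0$, form a
complex for the Hochschild differential
\begin{align*}
(dc)(u_0,\dots,u_p)={}&\bar\Delta^{(n)}(u_0)\,c(u_1,\dots,u_p)
+\sum_{i=1}^p(-1)^ic(\dots,u_{i-1}u_i,\dots)\\
&+(-1)^{p+1}c(u_0,\dots,u_{p-1})\,\bar\Delta^{(n)}(u_p).
\end{align*}

\begin{thm}\label{thm:Hoch}
For $k,n\geq1$, the complex $(C^\bullet_{k,n},d)$ is acyclic.
\end{thm}

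Both theorems are proved in Section \ref{sec:vanishing}.

\subsection{Lifts}

We keep $(\bar m,\bar\Delta)$ fixed.

\begin{prop}\label{prop:lift}
1) The product $\bar m$ has an associative lift. Any such lift has a unit, and
any two are related by an automorphism of $S$ congruent to $\id$ modulo $\bI$.

2) Fix an associative lift $m$, and let $n\geq1$. Then $\bar\Delta^{(n)}$ lifts to
an algebra morphism $S\to S^{\otimes n}$. If $f,f'$ are two such lifts, there is
a unique $F\in1+\bI(\one,S^{\otimes n})$ such that $f'=FfF^{-1}$.
\end{prop}

{\em Proof.} We argue by successive approximations, and describe the passage
from $\bI^k$ to $\bI^{k+1}$, for $k\geq1$. The sign $\equiv$ means congruence
modulo $\bI^{k+1}$, and $c$ denotes a morphism in $\bI^k$. By Theorem
\ref{thm:Hoch}, all the cocycles below are coboundaries.

1) For any lift $m$, the morphism $a_m(u,v,w)=(uv)w-u(vw)$ satisfies
\begin{multline*}
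u_0\,a_m(u_1,u_2,u_3)-a_m(u_0u_1,u_2,u_3)+a_m(u_0,u_1u_2,u_3)\\
-a_m(u_0,u_1,u_2u_3)+a_m(u_0,u_1,u_2)\,u_3=0.
\end{multline*}
If $a_m\in\bI^k$, it therefore defines a cocycle in $C^3_{k,1}$. As
$a_{m+c}\equiv a_m-dc$, we can correct $m$ so that $a_m\equiv0$. This proves
existence.

If two associative lifts $m,m'$ agree modulo $\bI^k$, the same formula shows that
$m'-m$ is a cocycle, so $m'-m\equiv dc$. Then $i=\id+c$ satisfies
$i\circ m'\equiv m\circ i^{\otimes2}$. This proves uniqueness.

Let $\eta_0:\one\to S$ be the standard inclusion. By (\ref{trivial}), it reduces
to the unit of $\bar m$, so left and right multiplication by $\eta_0$ are
invertible. The solution $\eta$ of $\eta_0\eta=\eta_0$ satisfies
$\eta_0(\eta u)=\eta_0u$, so it is a left unit. In the same way there is a right
unit, and the two coincide.

2) For any lift $f$, the morphism $b_f(u,v)=f(uv)-f(u)f(v)$ satisfies
$$
f(u)\,b_f(v,w)-b_f(uv,w)+b_f(u,vw)-b_f(u,v)\,f(w)=0.
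$$
If $b_f\in\bI^k$, it therefore defines a cocycle in $C^2_{k,n}$. As
$b_{f+c}\equiv b_f-dc$, we can correct $f$ so that $b_f\equiv0$. In the limit $f$
is multiplicative. Then $f(1)$ is an invertible idempotent, so $f(1)=1$.

If two multiplicative lifts $f,f'$ agree modulo $\bI^k$, then $f'-f$ is a
cocycle, so $f'-f\equiv dc$, that is, $f'\equiv(1+c)^{-1}f\,(1+c)$. This proves
the existence of $F$. Finally, if $1+c$ commutes with $f$, then $dc\equiv0$, so
$c\equiv0$ because $H^0(C^\bullet_{k,n})=0$. This proves the uniqueness of $F$.
\hfill\qed\medskip

The conditions on the classical limit hold automatically for a lift:

\begin{lemma}\label{lemma:limit}
A QSQB whose reduction is $(\bar m,\bar\Delta)$ satisfies (\ref{limit}).
\end{lemma}

{\em Proof.} The part of degree $1$ of $\bI(X,S^{\otimes n})$ is spanned by
graphs whose only vertex is $\vp$. Such a graph vanishes if two outputs of $\vp$
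enter the same factor $S$. This part is therefore zero for $n\leq2$, and equal to
$\kk\vp$ for $X=\one$, $n=3$. Hence the first two conditions of (\ref{limit})
hold, and $\Phi=1+t\vp+O(2)$ for some $t\in\kk$.

Set $E=(\Delta\otimes\id)\Delta(x)-(\id\otimes\Delta)\Delta(x)$. By
(\ref{qcoass}) and (\ref{commutator}), $E=t\,x\cdot\vp+O(3)$. On the other hand,
set $\Delta^-=\Delta-\Delta^{\on{op}}$, which is $O(1)$. Since a $3$-cycle is
even,
$$
\Alt_3(E)=\Alt_3(\Delta\otimes\id)\Delta^-(x)
=\tfrac12\Alt_3(\Delta^-\otimes\id)\Delta^-(x)=\partial\delta(x)+O(3).
$$
By (\ref{rel}), we get $x\cdot(6t-1)\vp=0$. So $(6t-1)\vp$ is a $0$-cocycle of
$G^1(\wedge^\bullet,\wedge^3)$, and Theorem \ref{thm:CE} shows that it lies in
$I^2$. Having degree $1$, it is zero. Thus
$\Alt_3(\Phi)=6t\vp+O(2)=\vp+O(2)$.
\hfill\qed\medskip

\subsection{Proof of the main theorem}

{\em Surjectivity.} Let $(\bar m,\bar\Delta)$ be a quantization functor of Lie
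bialgebras. By Proposition \ref{prop:lift}, we may lift $\bar m$ to a unital
associative product $m$, and $\bar\Delta$ to an algebra morphism $\tilde\Delta$.
By (\ref{trivial}), the counit has a unique lift $\eps$, which is an algebra
morphism and is invariant under the automorphisms of $S$ congruent to $\id$
modulo $\bI$. The maps $\lambda=(\eps\otimes\id)\tilde\Delta$ and
$\rho=(\id\otimes\eps)\tilde\Delta$ are algebra automorphisms of this kind. Hence
$$
\Delta=(\rho^{-1}\otimes\lambda^{-1})\circ\tilde\Delta
$$
is an algebra morphism which lifts $\bar\Delta$ and has counit $\eps$.

The algebra morphisms $(\Delta\otimes\id)\Delta$ and $(\id\otimes\Delta)\Delta$
both lift $\bar\Delta^{(3)}$. So there is a unique $\Phi\in1+\bI$ satisfying
(\ref{qcoass}). By (\ref{qcoass}), both sides of (\ref{pentagon}) conjugate
$(\Delta\otimes\id^{\otimes2})(\Delta\otimes\id)\Delta$ into
$(\id^{\otimes2}\otimes\Delta)(\id\otimes\Delta)\Delta$. They lie in $1+\bI$, so
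they are equal by the uniqueness in Proposition \ref{prop:lift}, 2). Applying
$\id\otimes\eps\otimes\id$ to (\ref{qcoass}), we see that
$(\id\otimes\eps\otimes\id)(\Phi)$ commutes with $\Delta$, so it equals $1$ for
the same reason. We have obtained a QSQB, which is a quantization functor by
Lemma \ref{lemma:limit}.

{\em Injectivity.} Let $(m,\Delta,\Phi)$ and $(m',\Delta',\Phi')$ be quantization
functors with equivalent reductions. Lifting the equivalence, we may assume that
the reductions are equal. By Proposition \ref{prop:lift}, 1), we may also assume
that $m=m'$. The units then coincide, and so do the counits by (\ref{trivial}).

By Proposition \ref{prop:lift}, 2), $\Delta'=F\Delta F^{-1}$ for some
$F\in1+\bI$. Applying $\eps$ to either factor shows that $(\eps\otimes\id)(F)$ and
$(\id\otimes\eps)(F)$ are central, so they equal $1$ by uniqueness for $n=1$. Thus
$F$ is a twist. It takes $(m,\Delta,\Phi)$ to a QSQB $(m,\Delta',\Phi'')$. Both
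$\Phi'$ and $\Phi''$ lie in $1+\bI$ and satisfy (\ref{qcoass}) for $\Delta'$, so
$\Phi'=\Phi''$.
\hfill\qed\medskip

\section{Structure of the prop $\on{gr}\QLBA$}\label{sec:structure}

We show that in $G=\on{gr}\QLBA$, the brackets can be moved after all the other
operations, in a unique way. The result and the method are those of \cite{EH},
Section 3. We denote by $\LA$ and $\LCA$ the props of Lie algebras and of Lie
coalgebras.

\subsection{Two props of forests}

Let $P$ be the prop generated by $\delta:\bid\to\wedge^2$ and
$\vp:\one\to\wedge^3$, with relations $\partial\delta=0$ and $\partial\vp=0$. It
is graded by the number of vertices $\vp$, and we write $P=\oplus_kP^k$. Let $P'$
be the prop generated by $\delta$ and $r:\one\to\wedge^2$, with the relation
$\partial\delta=0$. This relation implies $\partial^2=0$, so there is a morphism
$\iota:P\to P'$ with $\delta\mapsto\delta$, $\vp\mapsto\partial r$.

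All the generators of $P$ and $P'$ have at most one input. A graph is therefore a
forest, each tree of which grows from a single root. This root is an input, or a
vertex $\vp$ or $r$. Each relation takes place inside one tree, and preserves its
root and its set of leaves. So the morphism spaces are direct sums, over the ways
of distributing the outputs among the trees, of tensor products of spaces of
trees.

\begin{lemma}\label{lemma:iota}
The morphism $\iota$ is injective.
\end{lemma}

{\em Proof.} It respects the above decompositions, so it is enough to consider
one tree. On trees rooted at an input, $\iota$ is the identity. Consider the maps
given by composition with $\partial$:
$$
\LCA(\wedge^4,T_n)\to\LCA(\wedge^3,T_n)\to\LCA(\wedge^2,T_n).
$$
The trees with $n$ leaves rooted at $\vp$ form the cokernel of the first map.
Those rooted at $r$ form the last space, and $\iota$ is induced by the second
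map. So we have to show that the sequence is exact.

Let ${\mathfrak f}$ be the free Lie algebra on $n$ generators. Reversing the
arrows of graphs identifies $\LCA(\wedge^p,T_n)$ with $\LA(T_n,\wedge^p)$, which
is the multilinear part of $\wedge^p{\mathfrak f}$. Up to nonzero scalars, our
maps become the Chevalley--Eilenberg boundaries. Exactness follows, since
$H_p({\mathfrak f},\kk)=0$ for $p\geq2$ (\cite{We}, Section 7.2).
\hfill\qed\medskip

\subsection{The normal form}

In $G$, the second relation of (\ref{rel}) becomes $\partial\delta=0$. We
therefore have morphisms $\LA\to G$ and $P\to G$.

\begin{prop}\label{prop:normal}
For $k,p,q\geq0$, composition induces an isomorphism
$$
\bigoplus_n\LA(T_n,T_q)\otimes_{\SG_n}P^k(T_p,T_n)\to G^k(T_p,T_q).
$$
\end{prop}

{\em Proof.} The span of the morphisms $\ell\circ c$, with $\ell$ in $\LA$ and
$c$ in $P$, contains the permutations. It is stable under adding a vertex $\mu$
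or $\vp$ on the output side. It is also stable under adding a vertex $\delta$:
by the first relation of (\ref{rel}), the cobracket of a Lie monomial is a sum of
terms in which $\delta$ is applied to one argument and is followed by brackets.
This proves surjectivity.

Let $L$ be the free Lie algebra on $\bid$, viewed as an object of $P'$. As a
Schur functor, $L^{\otimes q}=\oplus_n\LA(T_n,T_q)\otimes_{\SG_n}T_n$. A cocycle
on $L$ is the same as a Lie algebra section of a semidirect product, so it is
freely determined by its restriction to $\bid$. Thus $\delta$ extends to a
cocycle $L\to\wedge^2L$. Then $\partial\delta:L\to\wedge^3L$ is again a cocycle.
It vanishes on $\bid$, so it is zero, and $L$ is a Lie bialgebra. Twisting by $r$
makes $L$ into a quasi-Lie bialgebra, with the same bracket and with
$$
\delta_r=\delta+(-)\cdot r,\qquad
\vp_r=\partial r-[r^{12},r^{13}]-[r^{12},r^{23}]-[r^{13},r^{23}]
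$$
(\cite{Dr:QH}, Section 2; the verification is a formal computation, valid in any
prop). Evaluating morphisms of $\QLBA$ on this structure, and restricting the
inputs to $\bid\subset L$, we get a map
$$
\QLBA(T_p,T_q)\to P'(T_p,L^{\otimes q})
=\bigoplus_n\LA(T_n,T_q)\otimes_{\SG_n}P'(T_p,T_n).
$$
It takes $I^k$ to terms of order $\geq k$ in $r$, so the term of order $k$
defines a map on $G^k(T_p,T_q)$. This map is computed by substituting
$\mu,\delta,\partial r$ for $\mu,\delta,\vp$. Since $\bid\subset L$ is stable
under $\delta$ and contains the outputs of $\partial r$, it takes $\ell\circ c$ to
$\ell\otimes\iota(c)$. By Lemma \ref{lemma:iota} and the semisimplicity of
$\kk\SG_n$, the map $\id\otimes\iota$ is injective. This proves injectivity.
\hfill\qed\medskip

\section{Vanishing of cohomology groups}\label{sec:vanishing}

\subsection{A contracting homotopy}

Let $\fl$ be the free graded Lie algebra generated by an odd element $\om$ of
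cohomological degree $1$, and by elements $a_1,\dots,a_z,b_1,\dots,b_N$ of
cohomological degree $0$. It carries the odd derivation $D_0$, of square zero,
given by
\begin{equation}\label{D0}
D_0\,\om=\tfrac12[\om,\om],\qquad D_0\,a_i=[\om,a_i],\qquad D_0\,b_j=0.
\end{equation}
Fix $q\geq0$, and let $K_{z,N}\subset\fl^{\otimes q}$ be the subcomplex of
elements which are multilinear in the $a_i$ and the $b_j$.

\begin{lemma}\label{lemma:erase}
If $z\geq1$, then $K_{z,N}$ is acyclic.
\end{lemma}

{\em Proof.} The enveloping algebra $U(\fl)$ is the free associative algebra on
the same letters, with $D_0\om=\om^2$ and $D_0a_i=\om a_i-a_i\om$. Consider the
subcomplex spanned by the words containing some $a_i$. In such a word, look at
the first letter which is not one of the $b_j$. Let $h$ erase this letter if it
is $\om$, and kill the word otherwise:
$$
h(B\om W)=BW,\qquad h(Ba_iW)=0,
$$
where $B$ is a word in the $b_j$. We have
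\begin{align*}
D_0(B\om W)&=B\om\om W-B\om\,D_0W,\\
D_0(Ba_iW)&=B\om a_iW-Ba_i\om W+Ba_i\,D_0W,
\end{align*}
and $D_0(BW)=B\,D_0W$. Hence $hD_0+D_0h=\id$.

By the PBW theorem, the graded symmetrization $S(\fl)\to U(\fl)$ is bijective. It
commutes with $D_0$ and preserves the multidegree in the $a_i,b_j$. So each
multihomogeneous component of $\fl$ which involves $a_1$ is a direct summand of
an acyclic complex. Now $K_{z,N}$ is a direct sum of tensor products of
components of $\fl$, and in each product one factor involves $a_1$. We conclude
by the K\"unneth formula.
\hfill\qed\medskip

\subsection{Proof of Theorem \ref{thm:CE}}

Passing to direct summands, we may assume that $Y=T_q$.

{\em The differential as a derivation.} Let $G\langle\om\rangle$ be the prop
obtained by freely adjoining to $G$ an odd morphism $\om:\one\to\bid$, with the
Koszul sign rule. The map $c\mapsto c(\om,\dots,\om)/p!$ identifies
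$\oplus_pG^k(\wedge^p,T_q)$ with $G^k\langle\om\rangle(\one,T_q)$. Let $d'$ be the
odd derivation of $G\langle\om\rangle$ which vanishes on $G$ and takes $\om$ to
$-\frac12[\om,\om]$. For a morphism $g$ of parity $|g|$, set
$$
Dg=d'g+\ad_\om\circ g-(-1)^{|g|}g\circ\ad_\om,
$$
where $\ad_\om$ is the adjoint action of $\om$ on the target or the source of
$g$. Then $D$ is a derivation for both composition and tensor product. On
$G^k\langle\om\rangle(\one,T_q)$ it coincides with $\dCE$, because
$$
\tfrac1{p+1}(\dCE c)(\om,\dots,\om)
=\om\cdot c(\om,\dots,\om)-\tfrac p2\,c([\om,\om],\om,\dots,\om).
$$
Set $\beta=\delta(\om)$. The Jacobi identity and the first relation of
(\ref{rel}) give
\begin{equation}\label{D}
D\mu=0,\qquad D\om=\tfrac12[\om,\om],\qquad D\beta=0,\qquad
(D\delta)(x)=x\cdot\beta.
\end{equation}
Moreover, by definition,
\begin{equation}\label{Da}
Da=\om\cdot a\quad\text{for any }a\in G(\one,T_z).
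\end{equation}

{\em Normal forms.} Insert $\om$ in all the inputs of a forest of $P^k$. Its
trees are then of three kinds: those rooted at $\vp$, those which begin with
$\beta$, and those consisting of $\om$ alone. Set $A_z=P^k(\one,T_z)$. Let
$B^s_N\subset P\langle\om\rangle(\one,T_N)$ be the span of the forests made of $s$
trees of the second kind. We attach the trees of the third kind to the Lie part
of the normal form, noting that
$\LA\langle\om\rangle(T_z\otimes T_N,T_q)=K_{z,N}$. Proposition
\ref{prop:normal} then gives
\begin{equation}\label{decomp}
G^k\langle\om\rangle(\one,T_q)\simeq
\bigoplus_{s,z,N}K_{z,N}\otimes_{\SG_z\times\SG_N}(A_z\otimes B_N^s),
\end{equation}
where $\ell\otimes a\otimes b$ corresponds to $\ell\circ(a\otimes b)$. In other
words, the outputs of $a$ and $b$ are substituted for the letters $a_i$ and $b_j$
of $\ell$. As $k\geq1$, only terms with $z\geq1$ occur.

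{\em The filtration.} Let $\Fil^s$ be the sum of the terms of (\ref{decomp}) whose
first index is $\geq s$. It contains every graph of
$G^k\langle\om\rangle(\one,T_q)$ with $s$ copies of $\beta$. Indeed, such a graph
can be written $g\circ(\beta^{\otimes s}\otimes\om^{\otimes j})$ with $g$ in $G^k$,
and it suffices to put $g$ in normal form.

Let $\ell\in K_{z,N}$, $a\in A_z$, $b\in B^s_N$. Comparing (\ref{D}) and
(\ref{Da}) with (\ref{D0}), we get from the Leibniz rule
$$
D(\ell\circ(a\otimes b))=(D_0\ell)\circ(a\otimes b)
+(-1)^{|\ell|}\ell\circ(a\otimes Db).
$$
Now $b$ is built from $s$ copies of $\beta$ and from cobrackets. By (\ref{D}), each
term of $Db$ contains $s+1$ copies of $\beta$, so the last summand lies in
$\Fil^{s+1}$. Hence the $\Fil^s$ are subcomplexes, and
$$
\Fil^s/\Fil^{s+1}\simeq
\bigoplus_{z\geq1,\,N}(K_{z,N},D_0)\otimes_{\SG_z\times\SG_N}(A_z\otimes B_N^s),
$$
with zero differential on $A_z\otimes B^s_N$. This complex is acyclic by Lemma
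\ref{lemma:erase}, since taking coinvariants under a finite group is exact. The
filtration is finite on $p$-cochains, where $s\leq p$. The theorem follows.
\hfill\qed\medskip

\subsection{Proof of Theorem \ref{thm:Hoch}}

We use the standard passage from a deformed algebra to its Poisson limit (compare
\cite{Br}). Set $M=\bI^k/\bI^{k+1}$, and write $d=d_0+d_1+\cdots$, where $d_e$
raises the degree by $e$. Define
$$
\alpha:C^p_{k,n}\to M(\wedge^p,S^{\otimes n}),\qquad
(\alpha c)(x_1,\dots,x_p)=(c\circ\Alt_p)(x_1,\dots,x_p).
$$
Equipped with $\dCE$, the target of $\alpha$ is a product of homogeneous parts of
the complexes of Theorem \ref{thm:CE}, so it is acyclic.

\begin{lemma}\label{lemma:HKR}
We have $\alpha d_0=0$ and $\alpha d_1=\dCE\,\alpha$. The map $\alpha$ induces an
isomorphism $H^p(C^\bullet_{k,n},d_0)\simeq M(\wedge^p,S^{\otimes n})$.
\end{lemma}

{\em Proof.} For any associative algebra, antisymmetrization takes the Hochschild
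differential to the Chevalley--Eilenberg differential of the commutator bracket
(see \cite{CE}, Chapter XIII). Here this identity reads
\begin{align*}
(\alpha dc)(x_0,\dots,x_p)={}&
\sum_i(-1)^i\big[\bar\Delta^{(n)}(x_i),(\alpha c)(\dots,\hat x_i,\dots)\big]\\
&+\sum_{i<j}(-1)^{i+j}(c\circ\Alt_p)
(x_ix_j-x_jx_i,\dots,\hat x_i,\dots,\hat x_j,\dots),
\end{align*}
where the bracket is the commutator of $S^{\otimes n}$. The first two assertions
follow from (\ref{limit}) and (\ref{commutator}).

The differential $d_0$ is the Hochschild differential for the standard
commutative product of $S$. Antisymmetrization is a morphism from the Koszul
resolution $S\otimes\wedge^\bullet\otimes S$ of the bimodule $S$ to its bar
resolution $S\otimes S^{\otimes\bullet}\otimes S$. The category of Schur functors
is semisimple, so free bimodules in it are projective, and this morphism is a
homotopy equivalence of complexes of bimodules. Apply the additive functor which
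takes a bimodule $X$ to the space of bimodule morphisms in $M(X,S^{\otimes n})$.
We find that $\alpha$ is a homotopy equivalence from $(C^\bullet_{k,n},d_0)$ to
$M(\wedge^\bullet,S^{\otimes n})$. The differential of the latter is zero, because
$S^{\otimes n}$ is commutative.
\hfill\qed\medskip

Let now $c=c_e+c_{e+1}+\cdots$ be a cocycle of $(C^\bullet_{k,n},d)$, with $c_i$
of degree $i$. Then $d_0c_e=0$ and $d_1c_e+d_0c_{e+1}=0$, so
$\dCE\,\alpha c_e=0$. By Theorem \ref{thm:CE} and Lemma \ref{lemma:HKR}, there is
a $d_0$-cocycle $c'$ of degree $e-1$ such that $\alpha c_e=\dCE\,\alpha c'$. Then
$c_e-d_1c'$ is a $d_0$-cocycle killed by $\alpha$, so it equals $d_0c''$ for some
$c''$ of degree $e$. (For $0$-cochains, this means that $c'=c''=0$ and $c_e=0$.)
Thus $c-d(c'+c'')=O(e+1)$. Iterating and summing the corrections, we see that $c$
is a coboundary. This proves Theorem \ref{thm:Hoch}, and completes the proof of
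Theorem \ref{thm:main}.
\hfill\qed\medskip

\begin{remark}
The comparison of deformation complexes (\cite{EH}, Theorem 1.2) was not needed
above, but it follows from Theorem \ref{thm:CE} as in that paper. The kernel of
the surjection from the deformation complex of $\QLBA$ to that of $\LBA$ is
$\oplus_{p,q}I^1(\wedge^p,\wedge^q)$, and its differential is the Schouten bracket
with $\mu+\delta+\vp$. The bracket with $\mu$ is $\dCE$ up to normalization, and
the other two terms raise $q$. Filter by $q$, and then by the $I^k$. These
filtrations are finite once $p+q$ and the degree are fixed, and the graded pieces
are the complexes $G^k(\wedge^\bullet,\wedge^q)$ with $k\geq1$. So the kernel is
acyclic.
\end{remark}

\end{document}
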